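\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\RTL}{\mathbb R\times\mathbb T_L}
\newcommand{\LL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tbr}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the stability theorems for line solitary waves of the Zakharov--Kuznetsov equation}
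\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the Korteweg--de Vries soliton of speed $c$, viewed as a line solitary wave of the Zakharov--Kuznetsov equation on a cylinder of period $2\pi L$. Yamazaki proved that this wave is orbitally and asymptotically stable in the energy space if $L\le 2/\sqrt{5c}$, and unstable otherwise. We give a short proof of these theorems, including the critical period. We modulate only the position, and we apply the dual virial identity of Martel and Merle to the gradient of the action, which vanishes on every solitary wave. This gives one Liouville type theorem for all $L$, whose proof is unaffected by the bifurcation at the critical period. The instability follows from the same theorem by a comparison of energies, without constructing an unstable mode.
\end{abstract}

\section{Introduction}

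The subject of this paper is the Zakharov--Kuznetsov equation on a cylinder,
\begin{equation}\label{ZK}
u_t+\partial_x(\Delta u+u^2)=0,\qquad (t,x,y)\in\R\times\RTL .
\end{equation}
Here $u$ is real-valued, $L>0$ and $\T_L=\R/2\pi L\Z$.

The equation goes back to Zakharov and Kuznetsov \cite{ZK}, who used it for ion-acoustic waves in a magnetized plasma. Its Cauchy problem was solved globally in $H^1(\R^2)$ by Faminskii \cite{F} and in $H^1(\RTL)$ by Molinet and Pilod \cite{MP}. By a solution we mean one constructed in \cite{MP}. Solutions conserve the mass and the energy
\[
M(u)=\int u^2,\qquad E(u)=\int\Bigl(\frac12|\nabla u|^2-\frac13u^3\Bigr).
\]
A function $P(x-ct,y)$ with $c>0$ and $0\ne P\in H^1(\RTL)$ is a solitary wave if $P$ is a critical point of the action $S_c=E+\frac c2M$, that is,
\begin{equation}\label{stat}
S_c'(P)=-\Delta P+cP-P^2=0 .
\end{equation}

\begin{definition}
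The solitary wave with profile $P$ is \emph{orbitally stable} if for each $\eps>0$ one can find $\delta>0$ such that every solution with $\norm{u(0)-P}_{H^1}<\delta$ obeys
\[
\sup_{t\ge0}\ \inf_{(x_0,y_0)\in\RTL}\norm{u(t)-P(\cdot-x_0,\cdot-y_0)}_{H^1}<\eps .
\]
If this fails, the wave is \emph{orbitally unstable}.
\end{definition}

For functions independent of $y$, \eqref{ZK} is the Korteweg--de Vries equation, whose soliton has the profile
\[
Q_c(x)=\frac{3c}2\sech^2\frac{\sqrt c\,x}2 .
\]
In one dimension, Benjamin \cite{B} proved that this soliton is orbitally stable. Its asymptotic stability is due to Pego and Weinstein \cite{PW} in weighted spaces and to Martel and Merle \cite{MM1,MM2,MM3} in the energy space. C\^ote, Mu\~noz, Pilod and Simpson \cite{CMPS} carried the method of Martel and Merle over to the localized solitary waves of the Zakharov--Kuznetsov equation on $\R^2$.

As a function on $\RTL$, $Q_c$ is called a line solitary wave. On $\R^2$ line solitary waves are unstable, by Rousset and Tzvetkov \cite{RT0}. On the cylinder, Yamazaki \cite{Y2} found the exact threshold for stability and proved asymptotic stability up to and including the threshold. Near the threshold, Pelinovsky \cite{P} derived a normal form for exponentially weighted perturbations; see also Bahri and Hajaiej \cite{BH}. Center stable manifolds of the unstable waves were constructed in \cite{Y3,Y4}.

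Our purpose is to give a simpler proof of the two theorems of \cite{Y2}. The first is the following.

\begin{theorem}[Yamazaki]\label{thm-orb}
Let $c_0>0$.
\begin{enumerate}
\item For $0<L\le 2/\sqrt{5c_0}$, the line solitary wave $Q_{c_0}$ is orbitally stable.
\item For $L>2/\sqrt{5c_0}$, it is orbitally unstable.
\end{enumerate}
\end{theorem}

The second theorem involves the waves that bifurcate from $Q_{c_0}$. Put $k_0=\sqrt{5c_0}/2$, and call $L$ \emph{resonant} if $k_0L$ is an integer. The smallest resonant value is the threshold in Theorem \ref{thm-orb}.

\begin{proposition}\label{prop-bif}
Let $c_0>0$.
\begin{enumerate}
\item If $L$ is resonant, there is an analytic map $\vec a\mapsto(\check c(\vec a),\varphi(\vec a))\in\R\times H^2$, defined near $0\in\R^2$, such that $\varphi(\vec a)$ is positive, even in $x$, and solves \eqref{stat} with $c=\check c(\vec a)$. For some $C_1,C_2>0$,
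\begin{gather*}
\varphi(\vec a)=Q_{c_0}+Q_{c_0}^{3/2}(a_1\cos k_0y+a_2\sin k_0y)+O(|\vec a|^2),\\
\check c(\vec a)=c_0+C_1|\vec a|^2+O(|\vec a|^4),\qquad
M(\varphi(\vec a))=M(Q_{c_0})+C_2|\vec a|^2+O(|\vec a|^4).
\end{gather*}
Moreover, $\varphi(r\cos k_0y_0,r\sin k_0y_0)(x,y)=\varphi(r,0)(x,y-y_0)$.
\item Let $L>0$. Suppose that $(c,P)$ solves \eqref{stat}, is close enough to $(c_0,Q_{c_0})$ in $\R\times H^1$, and satisfies $\int PQ_{c_0}'=0$. Then either $P=Q_c$, or $L$ is resonant and $(c,P)=(\check c(\vec a),\varphi(\vec a))$ for some $\vec a\neq0$.
\end{enumerate}
\end{proposition}

\begin{remark}
At the threshold this branch appears in \cite{Y1,Y2,P}. By (ii), it is the branch used in \cite{Y2}, up to a change of parameter $\vec a\mapsto\vec a+O(|\vec a|^2)$. We prove the proposition, including the signs of $C_1$ and $C_2$, in Section 3.
\end{remark}

Let $\norm{u}_{H^1(x>a)}^2=\int_{x>a}(|\nabla u|^2+u^2)$, and for resonant $L$ let
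\[
\Theta(\vec a,c)(x,y)=\frac c{c_0}\,\varphi(\vec a)\Bigl(\sqrt{\frac c{c_0}}\,x,y\Bigr).
\]
Thus $\Theta(0,c)=Q_c$ and $\Theta(\vec a,c_0)=\varphi(\vec a)$. We can now state the main theorem of \cite{Y2}.

\begin{theorem}[Yamazaki]\label{thm-as}
Let $c_0,\beta>0$ and $0<L\le2/\sqrt{5c_0}$. There is $\delta_0>0$ such that the following holds for every solution $u$ with $\delta:=\norm{u(0)-Q_{c_0}}_{H^1}<\delta_0$.
\begin{enumerate}
\item If $L<2/\sqrt{5c_0}$, there are $\rho\in C^1([0,\infty))$ and $c_+>0$ with $|c_+-c_0|\lesssim\delta$ such that, as $t\to\infty$,
\[
\norm{u(t)-Q_{c_+}(\cdot-\rho(t))}_{H^1(x>\beta t)}\to0,\qquad\dot\rho(t)\to c_+ .
\]
\item If $L=2/\sqrt{5c_0}$, there are $\rho_1,\rho_2\in C^1([0,\infty))$, $c_+>0$ and $\vec a_+\in\R^2$ with
\[
|c_+-c_0|\,|\vec a_+|=0,\qquad|c_+-c_0|+|\vec a_+|^2\lesssim\delta,
\]
such that, as $t\to\infty$,
\[
\norm{u(t)-\Theta(\vec a_+,c_+)(\cdot-\rho_1(t),\cdot-\rho_2(t))}_{H^1(x>\beta t)}\to0,
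\]
$\dot\rho_1(t)\to\hat c_+$ and $\dot\rho_2(t)\to0$. Here $\hat c_+=c_+$ if $\vec a_+=0$, and $\hat c_+=\check c(\vec a_+)$ otherwise.
\end{enumerate}
\end{theorem}

We obtain Theorem \ref{thm-as} from a statement with no restriction on $L$. Write
\[
\dist(u)=\inf_{x_0\in\R}\norm{u-Q_{c_0}(\cdot-x_0)}_{H^1}.
\]

\begin{theorem}\label{thm-all}
Let $c_0,\beta,L>0$. There is $\eps_0>0$ such that, for every solution $u$ with $\sup_{t\ge0}\dist(u(t))\le\eps_0$, there are a pair $(c,P)$ as in Proposition {\rm\ref{prop-bif}(ii)} and $\rho_1,\rho_2\in C^1([0,\infty))$ satisfying, as $t\to\infty$,
\[
\norm{u(t)-P(\cdot-\rho_1(t),\cdot-\rho_2(t))}_{H^1(x>\beta t)}\to0,\qquad\dot\rho_1(t)\to c,\qquad\dot\rho_2(t)\to0 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm-all} is modeled on \cite[Theorem 1]{MM3}, which also does not assume stability. Above the threshold, convergence on the center stable manifold was obtained in \cite{Y3} for speeds close to the critical one.
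\end{remark}

We now describe the proof and its sources. As in \cite{Y2}, the general scheme is that of Martel and Merle: monotonicity shows that the limits of a solution are localized, and a Liouville type theorem identifies them. The main difficulty in \cite{Y2} is the Liouville type theorem at the threshold. There the solution is expanded around $\Theta(\vec a,c)$, with four modulation parameters. Since $\Theta$ need not solve \eqref{stat}, the virial functional requires a correction, and its sign is obtained by comparing explicit constants in several groups of terms.

We modulate only the position. If $U(t)=u(t,\cdot+\rho(t),\cdot)$ and $c=\dot\rho$, then $v=S_c'(U)$ satisfies the exact equations
\[
U_t=v_x,\qquad v_t=(-\Delta+c-2U)v_x+\dot c\,U .
\]
This nonlinear dual variable, the virial weights $-Q_c'/Q_c$ and $x$, and the positivity of the one-dimensional virial form come from Martel \cite{Ma} and Martel and Merle \cite[Section 3]{MM3}. The corrected variable of \cite{Y2} agrees with $S_c'(U)$ to leading order. Our observation is that one never has to compare $v$ with the distance from $U$ to a family of profiles, and that this comparison is the only step that degenerates at the bifurcation. For every $L$, the virial form has a one-dimensional kernel, and the choice $c=\dot\rho$ supplies the one orthogonality condition needed. We conclude that $v=0$, so $U$ is a solitary wave, on whichever branch it lies.

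The other steps also become shorter. We use a single monotonicity formula, a combination of the mass and energy formulas of \cite{MM2,MM3,CMPS}, along the lines in space-time used in those papers. Applied before any limit is taken, it gives the decay of the limits, the convergence of the parameters and the control of the whole region $x>\beta t$. Kato's weighted smoothing argument \cite{K}, run in both time directions, gives the regularity of the limits. One Lyapunov--Schmidt reduction gives both Proposition \ref{prop-bif} and Theorem \ref{thm-orb}(i). The use of a quartic term for stability is taken from \cite{Y1,Y2}, and the expansion is close to the one in \cite{P}.

Finally, \cite{Y2} proves Theorem \ref{thm-orb}(ii) with an Evans function, semigroup bounds and the approximate solutions of \cite{RT1}. We show instead that a solution with the mass of $Q_{c_0}$ and smaller energy cannot have a nearby solitary wave as a limit. Merle \cite{Me} combined an energy condition with rigidity in a similar way to prove blow-up for the critical generalized KdV equation. Our argument gives no growth rate for the instability. Apart from textbook facts, the only result that we use without proof is the well-posedness theorem of \cite{MP}.

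The paper is arranged as follows. Section 2 contains the modulation and the regularity of localized solutions. Section 3 treats the linearized operator and proves Proposition \ref{prop-bif}. Theorem \ref{thm-orb}(i) is proved in Section 4. Section 5 contains the monotonicity and Liouville properties. We prove Theorems \ref{thm-all} and \ref{thm-as} in Section 6, and Theorem \ref{thm-orb}(ii) in Section 7.

\section{Preliminaries}

In this section we fix the notation, pass to a moving frame, and show that localized solutions are smooth.

The scaling $u\mapsto\lambda^2u(\lambda^3t,\lambda x,\lambda y)$ changes $(c_0,L,\beta)$ into $(\lambda^2c_0,L/\lambda,\lambda^2\beta)$. Also, decreasing $\beta$ strengthens the theorems. We therefore assume
\[
c_0=4,\qquad k_0=\sqrt5,\qquad0<\beta\le1,\qquad Q:=Q_4=6s^2,\qquad s:=\sech x .
\]
Spatial integrals are taken with respect to $dx\,dy/(2\pi L)$, so that $M(Q_c)=6c^{3/2}$. We write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2$, and $\tbr{\cdot,\cdot}$ for duality. Constants may depend on $L$, and $\kappa$ denotes a small positive constant. We also use the conserved quantity
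\[
\cH(u)=2E(u)+M(u)=\int e(u),\qquad e(u)=|\nabla u|^2+u^2-\tfrac23u^3 .
\]

By \cite[Theorems 1.2 and 1.3]{MP}, every $u_0\in H^1(\RTL)$ generates a global solution $u\in C(\R,H^1)$, unique in a Bourgain space, and the map $u_0\mapsto u$ is smooth from $H^1$ to $C([0,T],H^1)$ for each $T$. This map commutes with translations. Differentiating with respect to the translation shows that data in $H^\infty$ give solutions in $C([0,T],H^\infty)$. Hence every solution is a limit of smooth solutions in $C([0,T],H^1)$.

For $U$ near $Q$ in $H^1$, let $\sigma(U)$ be the unique number $c$ for which $\tbr{S_c'(U),Q''}=0$:
\[
\sigma(U)=\frac{\tbr{\Delta U+U^2,Q''}}{(U,Q'')} .
\]
The denominator is close to $-\norm{Q'}^2$. We have $|\sigma(U)-4|\lesssim\norm{U-Q}_{H^1}$, and $\sigma$ is weakly sequentially continuous by Rellich's theorem. We always work so close to $Q$ that $3\le\sigma(U)\le5$.

\begin{lemma}\label{lem-mod}
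Let $u$ be a solution such that $\dist(u(t))$ is sufficiently small on a time interval. On that interval there is a $C^1$ function $\rho$ such that $U(t)=u(t,\cdot+\rho(t),\cdot)$ satisfies $\dot\rho=\sigma(U)$ and
\begin{equation}\label{mod}
\norm{U(t)-Q}_{H^1}\le\eps,\qquad(U(t),Q')=0,\qquad\partial_tU=\partial_xS'_{\sigma(U)}(U),
\end{equation}
with $\eps\lesssim\sup_t\dist(u(t))$.
\end{lemma}

\begin{proof}
The function $F(u,\rho)=(u,Q'(\cdot-\rho))$ satisfies $F(Q,0)=0$ and $\partial_\rho F(Q,0)=\norm{Q'}^2$. The implicit function theorem and translation invariance give $\rho(t)$ with the first two properties in \eqref{mod}. Since $u$ is $C^1$ in time with values in $H^{-2}$, $F(u(t),\rho)$ is $C^1$ in $(t,\rho)$, and so $\rho$ is $C^1$. Equation \eqref{ZK} becomes $U_t=\partial_xS'_{\dot\rho}(U)$. Differentiating $(U,Q')=0$ gives $\tbr{S'_{\dot\rho}(U),Q''}=0$, that is, $\dot\rho=\sigma(U)$.
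\end{proof}

\begin{lemma}\label{lem-reg}
Let $0<\alpha\le1$. Let $V:\R\to H^1$ be weakly continuous and satisfy \eqref{mod}, the equation being understood in distributions. If $\cosh(\alpha x)V$ is bounded in $H^1$, then for every $q$ it is a bounded $C^1$ function from $\R$ to $H^q$.
\end{lemma}

\begin{proof}
Put $c(t)=\sigma(V(t))$ and $f_\pm=e^{\pm\alpha x}V$. Then
\[
\partial_tf_++(\partial_x-\alpha)\bigl((\partial_x-\alpha)^2+\partial_y^2-c\bigr)f_+=-(\partial_x-\alpha)(Vf_+).
\]
At frequency $(\xi,k)$, the symbol of the spatial operator on the left has real part
\[
\alpha(3\xi^2+k^2+c-\alpha^2)\ge\alpha(1+\xi^2+k^2).
\]
Its propagator from time $\tau$ to time $t>\tau$ is therefore a Fourier multiplier that gains $j$ derivatives with norm $\lesssim(t-\tau)^{-j/2}$.

Suppose that $f_\pm$ are bounded in $H^q$ for some $q\ge1$. Then so is $V=(f_++f_-)/(2\cosh\alpha x)$. In two dimensions the product maps $H^q\times H^q$ to $H^{q-1/4}$: for $q>1$ the space $H^q$ is an algebra, and for $q=1$ the product lies in $W^{1,8/5}\subset H^{3/4}$. Duhamel's formula gives
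\[
\norm{f_+(t)}_{H^{q+1/2}}\lesssim\norm{f_+(t-1)}_{H^q}+\int_{t-1}^t(t-\tau)^{-7/8}\norm{Vf_+(\tau)}_{H^{q-1/4}}\,d\tau\lesssim1 .
\]
The symmetry $(t,x)\mapsto(-t,-x)$ gives the same bound for $f_-$. By induction, $f_\pm$ are bounded in every $H^q$. The equation then shows that they are Lipschitz in time in every $H^q$, and hence $C^1$.
\end{proof}

\section{Linearized operator}

In this section we study $S_c$ near $Q$. Let
\[
\cL=-\partial_x^2+4-12s^2,\qquad\LL=S_4''(Q)=\cL-\partial_y^2,\qquad\Lambda=\partial_cQ_c|_{c=4}.
\]
Direct computation gives
\begin{equation}\label{Lsp}
\cL s^p=(4-p^2)s^p+(p^2+p-12)s^{p+2},\qquad\cL Q'=0,\qquad\cL\Lambda=-Q,\qquad(\Lambda,Q)=9 .
\end{equation}
In particular $\cL s^3=-5s^3$. The essential spectrum of $\cL$ is $[4,\infty)$, the function $s^3$ has no zero, and $Q'$ has one zero. By Sturm's theorem, $-5$ and $0$ are the two lowest eigenvalues of $\cL$, and both are simple.

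On the Fourier mode $e^{iny/L}$, the operator $\LL$ acts as $\cL+n^2/L^2$. Thus $\Ker\LL$ is spanned by $Q'$ and, if $L$ is resonant, by
\[
\psi_1=s^3\cos k_0y,\qquad\psi_2=s^3\sin k_0y .
\]
We write $\vec a\cdot\psi=a_1\psi_1+a_2\psi_2$. This rescales the parameter of Proposition \ref{prop-bif} by a fixed factor, which affects none of the statements. \emph{If $L$ is not resonant, we set $\vec a=0$ throughout.} Let $\Pi$ be the $L^2$-orthogonal projection onto $(\Ker\LL)^\perp$, extended to $H^{-1}$, and let $Y=\Pi H^1$. Then $\LL:Y\to\Pi H^{-1}$ is an isomorphism.

The following lemma is the classical argument of Weinstein \cite{W}.

\begin{lemma}\label{lem-coer}
If $L\le1/\sqrt5$, then $\tbr{\LL\zeta,\zeta}\ge\kappa\norm\zeta_{H^1}^2-\kappa^{-1}(\zeta,Q)^2$ for all $\zeta\in Y$.
\end{lemma}

\begin{proof}
The only negative eigenvalue of $\LL$ is $-5$, and it is simple. So the form $\tbr{\LL\cdot,\cdot}$ is nondegenerate on $Y$ and has exactly one negative direction. By \eqref{Lsp} it is negative at $\Lambda\in Y$, and $Y\cap Q^\perp$ is the orthogonal complement of $\Lambda$ for this form. Hence the form is positive definite on $Y\cap Q^\perp$. It is coercive there, being a compact perturbation of $\norm{\nabla\zeta}^2+4\norm\zeta^2$. For general $\zeta\in Y$, apply this to $\zeta-\frac19(\zeta,Q)\Lambda$.
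\end{proof}

Now let $L>0$ be arbitrary. By the analytic implicit function theorem, for $(c,\vec a)$ near $(4,0)$ there is a unique small $Z(c,\vec a)\in Y$ such that
\[
\Phi(c,\vec a)=Q+\vec a\cdot\psi+Z(c,\vec a)\quad\text{satisfies}\quad\Pi S_c'(\Phi)=0 .
\]
By uniqueness, $\Phi(c,0)=Q_c$, the function $\Phi$ is even in $x$, and translations and reflections in $y$ act on $\Phi$ by rotations and reflections of $\vec a$. Consequently
\begin{equation}\label{red}
S_c'(\Phi)=h(c,|\vec a|^2)\,\vec a\cdot\psi,\qquad M(\Phi)=m(c,|\vec a|^2)
\end{equation}
with analytic functions $h$ and $m$. For nonresonant $L$ this says only that $\Phi=Q_c$.

\begin{lemma}\label{lem-exp}
Let $L$ be resonant and $\gamma=c-4$. There is a constant $\nu>5/108$ such that
\[
h(c,r^2)=-\tfrac54\gamma+\nu r^2+O(\gamma^2+r^4),\qquad
m(c,r^2)=48+18\gamma-\tfrac23r^2+O(\gamma^2+r^4).
\]
\end{lemma}

\begin{proof}
Take $\vec a=(r,0)$. We have
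\begin{equation}\label{SPhi}
S_c'(\Phi)=\LL Z+\gamma\Phi-(r\psi_1+Z)^2 .
\end{equation}
Applying $\Pi$, we find $Z=\gamma\Lambda+r^2W+O(\gamma^2+|\gamma r|+|r|^3)$, where $W\in Y$ solves $\LL W=\psi_1^2=\frac12s^6(1+\cos2k_0y)$. By \eqref{Lsp},
\[
W=\tfrac1{16}(s^4-2s^2)+W_2(x)\cos2k_0y,\qquad W_2=\tfrac12(\cL+20)^{-1}s^6 .
\]
Pairing \eqref{SPhi} with $\psi_1$ and using $\int\psi_1^3=0$, we get
\[
rh\norm{\psi_1}^2=\gamma r\norm{\psi_1}^2-2r(\psi_1^2,Z)-(Z^2,\psi_1).
\]
The last term is $O(\gamma^2+r^4)$, so it contains neither $\gamma r$ nor $r^3$. Also $M(\Phi)=48+r^2\norm{\psi_1}^2+2(Q,Z)+\norm Z^2$. Comparing Taylor coefficients gives, up to $O(\gamma^2+r^4)$,
\[
h=\Bigl(1-\frac{2(\psi_1^2,\Lambda)}{\norm{\psi_1}^2}\Bigr)\gamma-\frac{2(\psi_1^2,W)}{\norm{\psi_1}^2}r^2,\qquad
m=48+18\gamma+\bigl(\norm{\psi_1}^2+2(Q,W)\bigr)r^2 .
\]
The integrals $I_p=\int_\R s^p\,dx$ satisfy $I_2=2$ and $I_{p+2}=\frac p{p+1}I_p$. Hence
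\[
\norm{\psi_1}^2=\tfrac12I_6=\tfrac8{15},\qquad
(\psi_1^2,\Lambda)=(W,\LL\Lambda)=-(W,Q)=\tfrac38(2I_4-I_6)=\tfrac35 .
\]
This gives the coefficients $-\frac54$ and $-\frac23$. Finally, $\cL+20\ge15$ implies $\int_\R s^6W_2\,dx\le I_{12}/30\le I_6/30$. Therefore
\[
\nu=-\frac{4(\psi_1^2,W)}{I_6}=\frac{2I_8-I_{10}}{8I_6}-\frac1{I_6}\int_\R s^6W_2\,dx\ge\frac5{42}-\frac1{30}=\frac3{35}>\frac5{108}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop-bif}}]
For resonant $L$, Lemma \ref{lem-exp} shows that the equation $h(c,|\vec a|^2)=0$ has a unique solution near $4$,
\[
c=\check c(\vec a)=4+\tfrac45\nu|\vec a|^2+O(|\vec a|^4).
\]
By \eqref{red}, $\varphi(\vec a)=\Phi(\check c(\vec a),\vec a)$ solves \eqref{stat}. Its mass is
\[
48+\tfrac{72}5\bigl(\nu-\tfrac5{108}\bigr)|\vec a|^2+O(|\vec a|^4).
\]
Positivity and analyticity in $H^2$ follow from $\varphi=(\check c-\Delta)^{-1}\varphi^2$. This proves (i).

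If $P$ is as in (ii), then $P-Q-\vec a\cdot\psi\in Y$ for some small $\vec a$. By uniqueness $P=\Phi(c,\vec a)$, and \eqref{red} gives $\vec a=0$ or $h(c,|\vec a|^2)=0$.
\end{proof}

\begin{corollary}\label{cor-H}
Near $Q$, the mass is strictly increasing and $\cH$ is strictly decreasing, both as functions of $c$ on the branch $Q_c$ and as functions of $|\vec a|$ on the branch $\varphi(\vec a)$.
\end{corollary}

\begin{proof}
The claim about the mass follows from $M(Q_c)=6c^{3/2}$ and from the expansion of the analytic function $M(\varphi(r,0))$. Along a curve of solutions of \eqref{stat} we have $dE=-\frac c2dM$. So $d\cH=(1-c)\,dM$, and $c>1$.
\end{proof}

\section{Orbital stability}

In this section we prove Theorem \ref{thm-orb}(i) in a quantitative form. For $U$ as in Lemma \ref{lem-mod}, define $\vec a(t)$ by
\begin{equation}\label{defa}
a_j(t)=(U(t),\psi_j)/\norm{\psi_j}^2,\qquad j=1,2,
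\end{equation}
with $\vec a(t)=0$ if $L$ is not resonant.

\begin{proposition}\label{prop-stab}
Let $L\le1/\sqrt5$. If $\delta=\norm{u(0)-Q}_{H^1}$ is sufficiently small, then Lemma {\rm\ref{lem-mod}} applies on $[0,\infty)$, and
\begin{equation}\label{stab}
\norm{U(t)-Q-\vec a(t)\cdot\psi}_{H^1}+|\vec a(t)|^2\lesssim\delta,\qquad t\ge0 .
\end{equation}
In particular $\dist(u(t))\lesssim\delta^{1/2}$, and $Q$ is orbitally stable.
\end{proposition}

\begin{proof}
Let $\mu=M(u(0))=48+O(\delta)$. Since $\partial_cm(4,0)=18$, for small $r$ there is a unique $c(r)$ near $4$ with $m(c(r),r^2)=\mu$. The functions $\Psi(\vec a)=\Phi(c(|\vec a|),\vec a)$ all have mass $\mu$. The function $\Psi(0)=Q_{c(0)}$ is a critical point of $S_{c(0)}$ at distance $O(\delta)$ from $u(0)$. Hence
\begin{equation}\label{E1}
E(u(0))-E(\Psi(0))=S_{c(0)}(u(0))-S_{c(0)}(\Psi(0))\lesssim\delta^2 .
\end{equation}

If $L=1/\sqrt5$, Lemma \ref{lem-exp} gives
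\[
c(r)=4+\frac{r^2}{27}+O(\delta+r^4),\qquad h(c(r),r^2)=\Bigl(\nu-\frac5{108}\Bigr)r^2+O(\delta+r^4).
\]
The mass of $\Psi(r,0)$ is constant, and $\partial_r\Psi(r,0)-\psi_1\in Y$. So \eqref{red} yields
\[
\frac d{dr}E(\Psi(r,0))=\tbr{S_{c(r)}'(\Psi),\partial_r\Psi}=\norm{\psi_1}^2\,r\,h(c(r),r^2).
\]
Integrating, we obtain for small $\vec a$
\begin{equation}\label{E2}
E(\Psi(\vec a))-E(\Psi(0))\ge\kappa|\vec a|^4-C\delta|\vec a|^2 .
\end{equation}
For $L<1/\sqrt5$ this is trivial, because $\vec a=0$.

Fix a small $\eps$, let $\delta<\eps$, and consider an interval $[0,T]$ on which $\dist(u(t))\le\eps$. Write $U(t)=\Psi+\zeta$ with $\Psi=\Psi(\vec a(t))$, and let $c=c(|\vec a(t)|)$. Then $\zeta\in Y$, so $\tbr{S_c'(\Psi),\zeta}=0$. Moreover, $|c-4|+\norm{\Psi-Q}_{H^1}+\norm\zeta_{H^1}\lesssim\eps$. Equality of the masses means that $2(\Psi,\zeta)=-\norm\zeta^2$, whence $|(Q,\zeta)|\lesssim\eps\norm\zeta$. By Lemma \ref{lem-coer},
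\begin{equation}\label{E3}
E(U)-E(\Psi)=S_c(U)-S_c(\Psi)=\tfrac12\tbr{\LL\zeta,\zeta}+O(\eps\norm\zeta_{H^1}^2)\gtrsim\norm\zeta_{H^1}^2 .
\end{equation}
Since $E(U)=E(u(0))$, the estimates \eqref{E1}--\eqref{E3} give
\[
\norm\zeta_{H^1}^2+|\vec a|^4\lesssim\delta^2+\delta|\vec a|^2,\qquad\text{and so}\qquad\norm\zeta_{H^1}+|\vec a|^2\lesssim\delta .
\]
As $\Psi-Q-\vec a\cdot\psi=O(\delta+|\vec a|^2)$ in $H^1$, this proves \eqref{stab} on $[0,T]$. For small $\delta$ it implies $\dist(u(t))\le\eps/2$ on $[0,T]$. By continuity, $T$ can be taken arbitrarily large.
\end{proof}

\section{Liouville property}

In this section $L>0$ is arbitrary. We first localize solutions that stay near $Q$, and then classify the localized ones.

\subsection{Monotonicity property}

Let $u$ be a solution such that $U$ satisfies \eqref{mod} on $[0,\infty)$, with $\eps$ small in terms of $\beta$ and $L$. Constants may depend on $\beta$ and $L$, but not on $u$ or $\eps$. Put
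\[
b=\frac{\sqrt\beta}2,\qquad\chi(x)=\frac1{1+e^{-bx}},\qquad J(t,z)=\int e(u(t))\,\chi(x-z).
\]
From $\chi'=b\chi(1-\chi)$ we get $0<\chi'\le be^{-b|x|}$, $|\chi''|\le b\chi'$ and $|\chi'''|\le b^2\chi'$. The function $J$ is bounded.

Let $\omega(x)>0$ be a bounded weight with $|\omega'|\le\omega$. We split $u$ into $Q(\cdot-\rho)$ and a remainder of size $\eps$ in $L^2$, and apply the embedding $H^1\subset L^4$ to $f\sqrt\omega$. This gives
\begin{equation}\label{sob}
\int|u|f^2\omega\lesssim\eps\int(|\nabla f|^2+f^2)\,\omega+\norm{Q(\cdot-\rho)\,\omega}_{L^\infty}\norm f^2 .
\end{equation}

\begin{lemma}\label{lem-mono}
Let $z(t)$ be an affine function with slope $\lambda\in[\beta/2,1]$. For $0\le t_1\le t_2$,
\[
J(t_2,z(t_2))-J(t_1,z(t_1))+\int_{t_1}^{t_2}\!\!\int(\Delta u+u^2)^2\chi'(x-z(t))\,dt\le C\int_{t_1}^{t_2}e^{-b|z(t)-\rho(t)|}\,dt .
\]
\end{lemma}

\begin{proof}
First let $u$ be smooth. With $p=\Delta u+u^2$ and $\chi=\chi(x-z(t))$, the equation $u_t=-p_x$ and integration by parts give
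\begin{align*}
\frac d{dt}\int u^2\chi&=\int\Bigl(-3u_x^2-u_y^2-\lambda u^2+\frac43u^3\Bigr)\chi'+\int u^2\chi''',\\
\frac d{dt}\int\Bigl(|\nabla u|^2-\frac23u^3\Bigr)\chi&=\int\Bigl(-p^2-2|\nabla u_x|^2-\lambda|\nabla u|^2+4uu_x^2+\frac{2\lambda}3u^3\Bigr)\chi'+\int u_x^2\chi'''.
\end{align*}
Adding these identities and using $\lambda-b^2\ge\beta/4$, we get
\[
\frac d{dt}J(t,z(t))+\int p^2\chi'\le-\frac\beta4\int(|\nabla u_x|^2+|\nabla u|^2+u^2)\chi'+4\int|u|(u_x^2+u^2)\chi' .
\]
Apply \eqref{sob} with $\omega=\chi'$ to $f=u$ and $f=u_x$. The terms with the factor $\eps$ are absorbed, and $Q(x-\rho)\chi'(x-z)\lesssim e^{-b|z-\rho|}$. This proves the claim for smooth $u$.

The computation needs only the bound $\norm{u(t)-Q(\cdot-\rho(t))}_{H^1}\le2\eps$. It therefore applies, with the same $\rho$, to smooth solutions approximating $u$ in $C([0,t_2],H^1)$. We pass to the limit by weak lower semicontinuity.
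\end{proof}

We record two consequences. Since $\dot\rho-\lambda\ge2$,
\begin{equation}\label{line}
J(t_2,z(t_2))\le J(t_1,z(t_1))+Ce^{-bA}\qquad\text{if }|z-\rho|\ge A\text{ on }[t_1,t_2].
\end{equation}
Taking instead $z(t_1)=\rho(t_1)$ and $t_2=t_1+1$, we obtain a local $L^2$ bound on $\Delta U$. By interior elliptic regularity,
\begin{equation}\label{smooth}
\sup_{t_1\ge0}\int_{t_1}^{t_1+1}\norm{U(t)}_{H^2(|x|<A)}^2\,dt<\infty\qquad\text{for every }A>0 .
\end{equation}

Let $D(t)=\rho(t)-\beta t$, so that $\dot D\ge2$. In the moving frame, the region $x>\beta t$ becomes $x>-D(t)$. Let $\theta_A(x)=\chi(x+A)-\chi(x-A)$. This positive weight tends to $0$ as $|x|\to\infty$, and it increases to $1$ as $A\to\infty$.

\begin{proposition}\label{prop-tight}
There is $\ell\in\R$ such that, for all $A>0$,
\begin{gather}
\limsup_{t\to\infty}\int_{x>-D(t),\ |x|>A}\bigl(|\nabla U(t)|^2+U(t)^2\bigr)\le Ce^{-bA},\label{tight}\\
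\limsup_{t\to\infty}\Bigl|\int e(U(t))\,\theta_A-\ell\Bigr|\le Ce^{-bA}.\label{ell}
\end{gather}
\end{proposition}

\begin{proof}
We use three lines. First, by Lemma \ref{lem-mono}, the bounded function $J(t,\beta t)-C\int_0^te^{-b|D|}$ is nonincreasing. So $J(t,\beta t)$ has a limit $\ell$.

Second, for large $t$, the line of slope $\beta/2$ through $(t,\rho(t)-A)$ passes through $(t',\beta t')$ for some $t'\ge t$. By \eqref{line}, $J(t',\beta t')\le J(t,\rho(t)-A)+Ce^{-bA}$. Hence
\[
\liminf_{t\to\infty}J(t,\rho(t)-A)\ge\ell-Ce^{-bA}.
\]

Third, follow the line of slope $\beta$ through $(t,\rho(t)+A)$ back to time $0$. By \eqref{line}, $J(t,\rho(t)+A)\le J(0,D(t)+A)+Ce^{-bA}$. Since $J(0,z)\to0$ as $z\to\infty$,
\[
\limsup_{t\to\infty}J(t,\rho(t)+A)\le Ce^{-bA}.
\]

For $D(t)>A$, define
\[
\omega(x)=\chi(x+D(t))-\theta_A(x)=\int_A^{D(t)}\chi'(x+\tau)\,d\tau+\chi(x-A).
\]
Then $\int e(U)\omega=J(t,\beta t)-J(t,\rho-A)+J(t,\rho+A)$, so the three estimates give
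\[
\limsup_{t\to\infty}\int e(U)\,\omega\le Ce^{-bA}.
\]
On the other hand, $\omega>0$, $|\omega'|\le b\omega$, and $\omega\le1-\theta_A\le2e^{b(|x|-A)}$. Hence $Q\omega\lesssim e^{-bA}$, and \eqref{sob}, written in the moving frame, gives
\[
\int e(U)\,\omega\ge\frac12\int(|\nabla U|^2+U^2)\,\omega-Ce^{-bA}.
\]
For large $t$ we have $\omega\ge1/4$ on $\{x>-D(t),\ |x|>A\}$, which proves \eqref{tight}. The last two displays also bound $\limsup|\int e(U)\omega|$ by $Ce^{-bA}$. Since $\int e(U)\theta_A=J(t,\beta t)-\int e(U)\omega$, we obtain \eqref{ell}.
\end{proof}

\subsection{Liouville type theorem}

\begin{theorem}\label{thm-liou}
Let $L,K>0$ and $0<\alpha\le1$. If $\eps$ is small in terms of $L,K,\alpha$, the following holds. Let $V:\R\to H^1$ be a weakly continuous solution of \eqref{mod} with
\[
\sup_{t\in\R}\norm{\cosh(\alpha x)V(t)}_{H^1}\le K .
\]
Then $V$ does not depend on $t$, and $S'_{\sigma(V)}(V)=0$.
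\end{theorem}

\begin{proof}
Constants in this proof depend on $L,K,\alpha$. Put
\[
c=\sigma(V),\qquad v=S_c'(V)=-\Delta V+cV-V^2,\qquad\eta=V-Q .
\]
By Lemma \ref{lem-reg}, $c$ is $C^1$, and $\cosh(\alpha x)v$ is bounded and $C^1$ in every $H^q$. This justifies the computations below. We have $|c-4|\lesssim\eps$. The Cauchy--Schwarz inequality and the decay assumption give $\norm{x\eta}_{H^1}\lesssim\eps^{1/2}$.

Since $V_t=v_x$, we have
\begin{equation}\label{eqv}
v_t=(-\Delta+c-2V)v_x+\dot cV,\qquad(v,Q'')=0,\qquad(v,V_x)=0 .
\end{equation}
The second identity is the definition of $\sigma$, and the third expresses the translation invariance of $S_c$. Differentiating the second identity in time gives
\[
\dot c\,(V,Q'')=\bigl(v,\partial_x[(-\partial_x^2+c-2V)Q'']\bigr).
\]
All derivatives of $Q$ are $O(s^2)$, and $V$ is bounded in $H^1$. Therefore
\begin{equation}\label{cdot}
|\dot c|\lesssim\norm{sv}.
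\end{equation}
For $w=\tanh x$ or $w=x$, integration by parts in \eqref{eqv} gives $\frac d{dt}\int wv^2=-B_w+R_w$, where
\begin{align*}
B_w&=\int w'(3v_x^2+v_y^2+4v^2)-\int\bigl(w'''+2(wQ)'\bigr)v^2,\\
R_w&=(4-c)\int w'v^2+2\int(w\eta)_xv^2+2\dot c\int wVv .
\end{align*}

\medskip\noindent(I) \emph{The weight $w=\tanh x$.} Here $w'=s^2$, $w'''=4s^2-6s^4$ and $(wQ)'=18s^4-12s^2$. Let $f=sv$. Then $sv_x=f_x+wf$, and so $\int s^2v_x^2=\int(f_x^2+(1-2s^2)f^2)$. It follows that
\[
B_w=\int s^2\bigl(3v_x^2+v_y^2+(24-30s^2)v^2\bigr)=3\tbr{(\cL+5)f,f}+\norm{f_y}^2 .
\]
For every $L$, the operator $3(\cL+5)-\partial_y^2$ is nonnegative, and $0$ is an isolated simple eigenvalue with eigenfunction $s^3$. By \eqref{eqv}, $f$ is orthogonal to $Q''/s\in L^2$, while $(Q''/s,s^3)=-\frac16\norm{Q'}^2\ne0$. Hence $\norm f$ is controlled by the component of $f$ orthogonal to $s^3$, and $B_w\ge\kappa\norm{sv}^2$.

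Next, $wQ=-\frac12Q'$, and $(v,Q')=-(v,\eta_x)$ by \eqref{eqv}. Thus
\[
\int wVv=\bigl(v,\tfrac12\eta_x+w\eta\bigr)=O(\eps\norm v).
\]
Together with \eqref{cdot} and $H^1\subset L^4$, this gives $|R_w|\lesssim\eps\norm v_{H^1}^2$. Therefore
\begin{equation}\label{vir1}
\frac d{dt}\int v^2\tanh x\le-\kappa\norm{sv}^2+C\eps\norm v_{H^1}^2 .
\end{equation}

\medskip\noindent(II) \emph{The weight $w=x$.} Since $|(xQ)'|\lesssim s$, we have $B_w\ge\norm v_{H^1}^2-C\norm{sv}\norm v$. By \eqref{cdot} and $\norm{xV}\lesssim1$, we have $|R_w|\lesssim\eps^{1/2}\norm v_{H^1}^2+\norm{sv}\norm v$. For small $\eps$, therefore,
\begin{equation}\label{vir2}
\frac d{dt}\int xv^2\le-\frac12\norm v_{H^1}^2+C_0\norm{sv}^2,
\end{equation}
with $C_0$ independent of $\eps$.

\medskip
Let $G(t)=\int(x+C_0\kappa^{-1}\tanh x)\,v^2$. For small $\eps$, \eqref{vir1} and \eqref{vir2} give
\[
\dot G\le-\tfrac14\norm v_{H^1}^2 .
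\]
By the uniform decay of $v$, we have $|G|\lesssim\norm v\lesssim1$. So $\int_\R\norm v_{H^1}^2\,dt<\infty$, and there are $t_n^\pm\to\pm\infty$ with $\norm{v(t_n^\pm)}\to0$. Then $G(t_n^\pm)\to0$. Integrating over $[t_n^-,t_n^+]$ and letting $n\to\infty$ shows that $v\equiv0$. Finally, $V_t=v_x=0$.
\end{proof}

\section{Asymptotic stability}

In this section we prove Theorems \ref{thm-all} and \ref{thm-as}. Let $L>0$, and let $u$ be a solution with $\sup_{t\ge0}\dist(u(t))$ small in terms of $\beta$ and $L$. By Lemma \ref{lem-mod}, the results of Section 5.1 apply. We keep the notation $U$, $\rho$, $D$, $\ell$.

\begin{proposition}\label{prop-lim}
Every sequence $t_n\to\infty$ has a subsequence along which
\[
U(t_n)\rightharpoonup P\ \text{ in }H^1,\qquad\norm{U(t_n)-P}_{H^1(x>-D(t_n))}\to0,
\]
where $(\sigma(P),P)$ is as in Proposition {\rm\ref{prop-bif}(ii)} and $\cH(P)=\ell$.
\end{proposition}

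\begin{proof}
The functions $U_n(t)=U(t_n+t)$ are bounded in $H^1$ and uniformly Lipschitz in $H^{-2}$, hence equicontinuous in $L^2$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges in $C([-T,T],L^2(|x|<A))$ for all $T,A$. The limit $V:\R\to H^1$ is weakly continuous, and $U_n(t)\rightharpoonup V(t)$ in $H^1$ for every $t$. In particular $\sigma(U_n(t))\to\sigma(V(t))$, and $V$ satisfies \eqref{mod} on $\R$.

By \eqref{tight} and weak lower semicontinuity,
\[
\int_{|x|>A}(|\nabla V(t)|^2+V(t)^2)\le Ce^{-bA}\qquad\text{for all }t\in\R,\ A>0 .
\]
Thus $\norm{\cosh(bx/4)V(t)}_{H^1}\le K$, with $K$ depending only on $\beta$ and $L$. By Theorem \ref{thm-liou}, $V(t)\equiv P$ with $S'_{\sigma(P)}(P)=0$. By \eqref{mod}, Proposition \ref{prop-bif}(ii) applies to $P$.

By \eqref{smooth} and interpolation, $U_n\to P$ in $L^2((0,1),H^1(|x|<A))$ for every $A$. Along a further subsequence, $U_n(\tau)\to P$ in $H^1_{\rm loc}$ for some $\tau\in(0,1)$. Since $\theta_A$ vanishes at infinity, \eqref{ell} at the times $t_n+\tau$ gives
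\begin{equation}\label{ellP}
\Bigl|\int e(P)\,\theta_A-\ell\Bigr|\le Ce^{-bA}.
\end{equation}
Letting $A\to\infty$, we find $\cH(P)=\ell$. At the times $t_n$, weak convergence and Rellich's theorem give
\[
\int e(U(t_n))\,\theta_A=\int e(P)\,\theta_A+\int|\nabla(U(t_n)-P)|^2\theta_A+o(1).
\]
By \eqref{ell} and \eqref{ellP}, the last integral has upper limit at most $Ce^{-bA}$. Since $\theta_A$ increases to $1$, it follows that $U(t_n)\to P$ in $H^1_{\rm loc}$. Together with \eqref{tight}, this proves the convergence in $H^1(x>-D(t_n))$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-all}}]
Take $\rho_1=\rho$, and define $\vec a(t)$ by \eqref{defa}. By Corollary \ref{cor-H}, the condition $\cH(P)=\ell$ is met by at most one line solitary wave $Q_{c_+}$ and by at most one circle $\{\varphi(\vec a):|\vec a|=r_+\}$ with $r_+>0$. By Proposition \ref{prop-lim}, the bounded continuous function $|\vec a(t)|$ has no cluster values as $t\to\infty$ other than $0$ and $r_+$. Hence it converges.

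Suppose first that $\vec a(t)\to0$. Then every limit in Proposition \ref{prop-lim} equals $Q_{c_+}$. Therefore
\[
\norm{U(t)-Q_{c_+}}_{H^1(x>-D(t))}\to0,\qquad\dot\rho=\sigma(U)\to c_+,
\]
and we take $\rho_2=0$.

Suppose next that $|\vec a(t)|\to r_+$. The function $\vec a(t)$ is $C^1$ and is nonzero for large $t$. So we can choose $\rho_2\in C^1([0,\infty))$ with
\[
\vec a(t)=|\vec a(t)|\,\bigl(\cos k_0\rho_2(t),\sin k_0\rho_2(t)\bigr)\qquad\text{for large }t .
\]
If $U(t_n)$ converges to $\varphi(\vec a_\infty)$ as in Proposition \ref{prop-lim}, then $\vec a(t_n)\to\vec a_\infty$. Consequently
\[
\varphi(r_+,0)(\cdot,\cdot-\rho_2(t_n))=\varphi\Bigl(\frac{r_+\vec a(t_n)}{|\vec a(t_n)|}\Bigr)\to\varphi(\vec a_\infty)\quad\text{in }H^1 .
\]
Every sequence of times tending to infinity has such a subsequence. Hence
\[
\norm{U(t)-\varphi(r_+,0)(\cdot,\cdot-\rho_2(t))}_{H^1(x>-D(t))}\to0,\qquad\dot\rho=\sigma(U)\to\check c(r_+,0).
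\]
Finally, $\norm{\psi_j}^2\dot a_j=-\tbr{S'_{\sigma(U)}(U),\partial_x\psi_j}$. The right-hand side is weakly continuous in $U$ and vanishes at every limit $P$. Thus $\dot{\vec a}\to0$, and $|\dot\rho_2|\le|\dot{\vec a}|/(k_0|\vec a|)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm-as}}]
For small $\delta$, Proposition \ref{prop-stab} shows that the preceding proof applies. In its first case we set $\vec a_+=0$. Passing to the weak limit in \eqref{stab} gives
\[
|c_+-4|\lesssim\norm{Q_{c_+}-Q}_{H^1}\lesssim\delta .
\]
This is the only case if $L<1/\sqrt5$, because such an $L$ is not resonant. In the second case we set $c_+=4$ and $\vec a_+=(r_+,0)$. Then $\varphi(r_+,0)=\Theta(\vec a_+,c_+)$, and \eqref{stab} gives $|\vec a_+|^2\lesssim\delta$.
\end{proof}

\section{Orbital instability}

In this section we prove Theorem \ref{thm-orb}(ii). Let $L>1/\sqrt5$ and $g=s^3\cos(y/L)$, so that $\LL g=(L^{-2}-5)g$ and $(g,Q)=0$. For small $\tau>0$ let
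\[
u_0=\lambda_\tau(Q+\tau g),
\]
where $\lambda_\tau=1+O(\tau^2)$ is chosen so that $M(u_0)=M(Q)$. Since $S_4'(Q)=0$,
\begin{equation}\label{less}
\cH(u_0)-\cH(Q)=2\bigl(S_4(u_0)-S_4(Q)\bigr)=\tau^2(L^{-2}-5)\norm g^2+O(\tau^3)<0 .
\end{equation}

Assume that $Q$ is orbitally stable. For small $\tau$, the solution with $u(0)=u_0$ then satisfies \eqref{mod} on $[0,\infty)$, with $\eps$ as small as we wish. Proposition \ref{prop-lim}, with $\beta=1$, gives times $t_n$ such that $U(t_n)\rightharpoonup P$, where $P$ lies on one of the branches of Proposition \ref{prop-bif}. By weak lower semicontinuity, $M(P)\le M(u_0)=M(Q)$. Corollary \ref{cor-H} therefore gives
\[
\cH(P)\ge\cH(Q).
\]
The remainder $r_n=U(t_n)-P$ tends weakly to $0$ and satisfies $\norm{r_n}_{H^1}\le2\eps$. So $\cH(r_n)\ge0$ by Sobolev's inequality, and $\int P^2r_n$ and $\int Pr_n^2$ tend to $0$. By conservation of $\cH$,
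\[
\cH(u_0)=\cH(P+r_n)=\cH(P)+\cH(r_n)+o(1)\ge\cH(Q)+o(1).
\]
This contradicts \eqref{less}. Hence $Q$ is orbitally unstable, and Theorem \ref{thm-orb} is proved.\qed

\begin{thebibliography}{99}

\bibitem{BH} Y. Bahri and H. Hajaiej, \emph{Normal form for transverse instability of gZK equation for the line soliton with nearly critical speed}, arXiv:2208.07896.

\bibitem{B} T. B. Benjamin, \emph{The stability of solitary waves}, Proc. Roy. Soc. London Ser. A \textbf{328} (1972), 153--183.

\bibitem{CMPS} R. C\^ote, C. Mu\~noz, D. Pilod and G. Simpson, \emph{Asymptotic stability of high-dimensional Zakharov--Kuznetsov solitons}, Arch. Ration. Mech. Anal. \textbf{220} (2016), 639--710.

\bibitem{F} A. V. Faminskii, \emph{The Cauchy problem for the Zakharov--Kuznetsov equation}, Differential Equations \textbf{31} (1995), 1002--1012.

\bibitem{K} T. Kato, \emph{On the Cauchy problem for the (generalized) Korteweg--de Vries equation}, Studies in Applied Mathematics, Adv. Math. Suppl. Stud. \textbf{8}, Academic Press, 1983, 93--128.

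\bibitem{Ma} Y. Martel, \emph{Linear problems related to asymptotic stability of solitons of the generalized KdV equations}, SIAM J. Math. Anal. \textbf{38} (2006), 759--781.

\bibitem{MM1} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons for subcritical generalized KdV equations}, Arch. Ration. Mech. Anal. \textbf{157} (2001), 219--254.

\bibitem{MM2} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons of the subcritical gKdV equations revisited}, Nonlinearity \textbf{18} (2005), 55--80.

\bibitem{MM3} Y. Martel and F. Merle, \emph{Asymptotic stability of solitons of the gKdV equations with general nonlinearity}, Math. Ann. \textbf{341} (2008), 391--427.

\bibitem{Me} F. Merle, \emph{Existence of blow-up solutions in the energy space for the critical generalized KdV equation}, J. Amer. Math. Soc. \textbf{14} (2001), 555--578.

\bibitem{MP} L. Molinet and D. Pilod, \emph{Bilinear Strichartz estimates for the Zakharov--Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{32} (2015), 347--371.

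\bibitem{PW} R. L. Pego and M. I. Weinstein, \emph{Asymptotic stability of solitary waves}, Comm. Math. Phys. \textbf{164} (1994), 305--349.

\bibitem{P} D. E. Pelinovsky, \emph{Normal form for transverse instability of the line soliton with a nearly critical speed of propagation}, Math. Model. Nat. Phenom. \textbf{13} (2018); arXiv:1706.00064.

\bibitem{RT0} F. Rousset and N. Tzvetkov, \emph{Transverse nonlinear instability of solitary waves for some Hamiltonian PDE's}, J. Math. Pures Appl. \textbf{90} (2008), 550--590.

\bibitem{RT1} F. Rousset and N. Tzvetkov, \emph{Transverse nonlinear instability for two-dimensional dispersive models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 477--496.

\bibitem{W} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{Y1} Y. Yamazaki, \emph{Stability of line standing waves near the bifurcation point for nonlinear Schr\"odinger equations}, Kodai Math. J. \textbf{38} (2015), 65--96.

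\bibitem{Y2} Y. Yamazaki, \emph{Stability for line solitary waves of Zakharov--Kuznetsov equation}, J. Differential Equations \textbf{262} (2017), 4336--4389; arXiv:1605.02584.

\bibitem{Y3} Y. Yamazaki, \emph{Center stable manifolds around line solitary waves of the Zakharov--Kuznetsov equation}, J. Dynam. Differential Equations \textbf{36} (2024), 871--914.

\bibitem{Y4} Y. Yamazaki, \emph{Center stable manifolds around line solitary waves of the Zakharov--Kuznetsov equation with critical speed}, arXiv:2004.10088.

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{On three dimensional solitons}, Sov. Phys. JETP \textbf{39} (1974), 285--286.

\end{thebibliography}
\end{document}
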